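# The maximum modulus principle for all quantum bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the noncommutative Shilov boundary of every irreducible quantum bounded symmetric domain, including the non-tube and exceptional ones, for every $q\in(0,1)$. The Shilov ideal is generated by one explicit quadratic element. The $C^*$-envelope of the holomorphic functions is an explicit quantum homogeneous space, in which they are hyperrigid. We also prove that the Fock representation dominates every bounded $*$-representation.

## 1. Introduction

Sinel'shchikov and Vaksman [SV1] attached to each irreducible bounded symmetric domain $\Omega$ and each $q\in(0,1)$ a $*$-algebra $\mathcal P=\mathrm{Pol}(\mathfrak p^-)_q$. It contains an algebra $\mathcal A=\mathbb C[\mathfrak p^-]_q$ of holomorphic polynomials. Let $B$ and $A$ be the norm closures of $\mathcal P$ and $\mathcal A$ in the Fock representation $\pi_F$.

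Following Arveson [A1], a closed ideal $I\subset B$ is a *boundary ideal* if $B\to B/I$ is completely isometric on $A$. The largest one is the *Shilov ideal*, and the corresponding quotient is the $C^*$-envelope $C_e^*(A)$. A representation $\pi$ of $B$ has the *unique extension property* if it is the only unital completely positive extension of $\pi|_A$. Irreducible representations with this property are *boundary representations*. All representations below are unital $*$-representations by bounded operators.

### Previous results

Bershtein, Giselsson and Turowska [BGT] found the Shilov ideal for square matrices and proved that $C_e^*(A)\cong C(U_n)_q$. This extended the $2\times2$ case of Proskurin and Turowska [PT]. To my knowledge, the only other known cases are the Euclidean ball (Vaksman [V1]) and symmetric $2\times2$ matrices (Johansson and Turowska [JT]).

Giselsson [G] subsequently proved that for square matrices $B$ is the universal $C^*$-algebra of $\mathcal P$. For the ball see [PS]. The representations for symmetric $2\times2$ matrices were classified in [Be2].

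### New results

Let $r$ be the rank of $\Omega$ and $a$ its root multiplicity.

| Domain | $r$ | $a$ |
|---|---|---|
| $m\times n$ matrices, $m\le n$ | $m$ | $2$ |
| symmetric $n\times n$ matrices | $n$ | $1$ |
| antisymmetric $n\times n$ matrices | $\lfloor n/2\rfloor$ | $4$ |
| Lie ball in $\mathbb C^n$, $n\ge3$ | $2$ | $n-2$ |
| type $E_6$ | $2$ | $6$ |
| type $E_7$ | $3$ | $8$ |

Put $s=q^{(\gamma,\gamma)}$, where $\gamma$ is a long root, and $t=s^{a/2}$. The algebra $\mathcal A$ has generators $z_\beta$ indexed by the positive noncompact roots. We normalize them to have squared Fock norm $1-s$. For square matrices these are the generators of [BGT], and $s=t=q^2$. Set
$$Q=\sum_\beta z_\beta z_\beta^*,\qquad \kappa=\sum_{j=1}^r t^{1-j},\qquad D=\kappa-Q,$$
and let $J$ be the closed ideal of $B$ generated by $D$. The following theorems hold for every $\Omega$ and every $q\in(0,1)$.

**Theorem A.** *The Shilov ideal of $A$ is $J$. A representation $\pi$ of $B$ has the unique extension property if and only if $\pi(D)=0$. In particular, the boundary representations are exactly the irreducible representations of $B/J$, and $A$ is hyperrigid in $B/J$ in the sense of [A2].*

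**Theorem B.** *Every representation $\pi$ of $\mathcal P$ satisfies $\|\pi(x)\|\le\|\pi_F(x)\|$ for all $x\in\mathcal P$. Hence $B$ is the universal $C^*$-algebra of $\mathcal P$, and $C_e^*(A)$ is the universal $C^*$-algebra of $\mathcal P$ with the one extra relation $Q=\kappa$.*

Let $K_q$ be the quantum isotropy group of the origin and $\delta:\mathcal P\to\mathcal P\otimes C(K_q)$ its coaction. The strongly orthogonal roots $\eta_1,\dots,\eta_r$ are defined in §2.

**Theorem C.** *There is a $*$-character $\chi$ of $\mathcal P$ with $\chi(z_{\eta_j})=t^{(1-j)/2}$ and $\chi(z_\beta)=0$ for all other $\beta$. The map $\iota=(\chi\otimes\mathrm{id})\delta$ induces an isomorphism of $C_e^*(A)$ onto a coideal $C^*$-subalgebra of $C(K_q)$.*

*If $\Omega$ is of tube type, the image of $\mathcal P$ in $C_e^*(A)$ is the localization $\mathcal A[\det^{-1}]$ at the quantum determinant.*

Together these give, for every matrix $(f_{ij})$ over $\mathcal A$,
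$$\sup_\pi\|(\pi(f_{ij}))\|=\|(\pi_F(f_{ij}))\|=\|(\iota(f_{ij}))\|.$$
This is the quantum form of the fact that holomorphic functions attain their maximum on the $K$-orbit of a maximal tripotent.

### Method

The proofs in [BGT, G] use an embedding into $\mathbb C[SU_{2n}]_q$. We use instead the braiding and the multiplicity-free decomposition of $\mathcal A$. We show that invariants act as symmetric polynomials, construct a boundary state, and dilate $\pi_F|_{\mathcal A}$ to its Hardy space.

Several ingredients have precedents. Braided symmetrizers describe Fock forms as in [BS]. Section 4 is related to interpolation Macdonald polynomials [Kn] and to the quantum Capelli problem, solved for three matrix families in [LSS]. Lemma 7 is a $q$-analogue of a formula of Faraut and Korányi [FK]; compare [V4] for matrices. The multiplicative domain argument in §5 is of the kind used in [A2].

## 2. Preliminaries

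Let $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ be the graded simple Lie algebra of $\Omega$. Let $\rho$ be the half-sum of the positive roots of $\mathfrak k$. Let $\gamma_1>\dots>\gamma_r$ be the cascade of strongly orthogonal noncompact roots starting with the highest root. These roots are long, and
$$(\gamma_1-\gamma_j,\rho)=\tfrac a2(j-1)(\gamma_1,\gamma_1).$$
Let $\eta_j$ be the image of $\gamma_j$ under the longest element of the Weyl group of $\mathfrak k$.

Let $\Lambda$ be the set of partitions $\mathbf m=(m_1\ge\dots\ge m_r\ge0)$, and put
$$\lambda_{\mathbf m}=\sum_j m_j\gamma_j,\qquad \nu_{\mathbf m}=\sum_j m_j\eta_j,\qquad u_j(\mathbf m)=s^{m_j}t^{1-j}.$$
Then $0<u_1(\mathbf m)<\dots<u_r(\mathbf m)$, and the points $u(\mathbf m)$ are Zariski dense in $\mathbb C^r$. An *edge* is a pair $\mathbf m\to\mathbf m+\mathbf e_j$ of elements of $\Lambda$. We write $\mathbf m\to\infty$ if $m_r$ and all differences $m_j-m_{j+1}$ tend to infinity.

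### Quantum groups

We use standard facts from [KS, NT]. Let $U=U_q\mathfrak k\subset U_q\mathfrak g$, with coproduct $E_i\mapsto E_i\otimes1+K_i\otimes E_i$ and $F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i$. A *module* is a direct sum of finite-dimensional weight $U$-modules. Characters and tensor product multiplicities are the classical ones.

The braiding has the form
$$\check R(x\otimes y)=q^{-(\mathrm{wt}\,x,\mathrm{wt}\,y)}\,y\otimes x+\sum y'\otimes x',\tag{1}$$
where each $y'$ is obtained from $y$ by a nonempty product of $F_i$'s. The sum is absent if $y$ is a lowest weight vector.

We mostly use the inverse braiding $c_{M,M'}=\check R_{M',M}^{-1}$. Put $\mathrm{Cas}(\lambda)=(\lambda,\lambda+2\rho)$. For simple $M,M'$ of highest weights $\lambda,\lambda'$, the operator $c_{M',M}c_{M,M'}$ acts on the component of highest weight $\lambda''$ by $q^{\mathrm{Cas}(\lambda'')-\mathrm{Cas}(\lambda)-\mathrm{Cas}(\lambda')}$.

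Let $\varrho$ act on vectors of weight $\nu$ by $q^{2(\rho,\nu)}$. For finite-dimensional $M$, the functional $\mathrm{Tr}(\varrho^{-1}\,\cdot\,)$ on $\mathrm{End}(M)$ is $U$-invariant.

The matrix coefficients of modules define the compact quantum group $K_q$. It is coamenable ([Ba, §6], [NT, §2.7]): on $C(K_q)$ the counit is bounded and the Haar state $h_K$ is faithful.

### The algebra $\mathcal P$

Write $\mu$ for multiplication. We use only the following three facts. See [SV2], [V3, §§1.1, 1.4] and [V2, §§3.3, 3.5.4, 3.5.10].

**(F1)** $\mathcal A$ is a graded $U$-module algebra without zero divisors, generated by $V=\mathcal A_1$. The weights of $V$ are the positive noncompact roots, each with multiplicity one. Moreover $\mathcal A=\bigoplus_{\mathbf m\in\Lambda}\mathcal A_{\mathbf m}$, where $\mathcal A_{\mathbf m}\subset\mathcal A_{|\mathbf m|}$ is simple with highest weight $\lambda_{\mathbf m}$ and lowest weight $\nu_{\mathbf m}$.

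**(F2)** $\mathcal P$ is a $U$-module $*$-algebra, and $\mu:\mathcal A\otimes\mathcal A^*\to\mathcal P$ is bijective. The constant term $\langle f,g\rangle$ of $g^*f$ in this decomposition is a positive definite inner product on $\mathcal A$.

**(F3)** For $v,w\in V$ one has $w^*v=\langle v,w\rangle+\mu\check R(w^*\otimes v)$.

Relation (F3) is the defining $R$-matrix relation of $\mathcal P$ written in degree one. On $V^*\otimes V$, the degree-zero part of the $R$-matrix of $U_q\mathfrak g$ gives $\check R$, the degree-one part gives a scalar, and the rest vanishes.

The Fock representation is the action, written $x\cdot f$, of $\mathcal P$ on $\mathcal A=\mathcal P/\mathcal PV^*$. It is $U$-equivariant. It is also faithful. Indeed, write $x=\sum f_ig_i^*\ne0$ with $(g_i)$ a homogeneous orthonormal basis. If $g_i$ has least degree among the terms with $f_i\neq0$, then $x\cdot g_i=f_i$.

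The pairing $g^*\otimes f\mapsto\langle f,g\rangle$ is invariant. Thus $\mathcal A_{\mathbf m}^*$ is dual to $\mathcal A_{\mathbf m}$, and the $\mathcal A_{\mathbf m}$ are mutually orthogonal. Let $P_{\mathbf m}$ be the projection onto $\mathcal A_{\mathbf m}$, and $\psi_{\mathbf m}\in\mathcal A_{\mathbf m}$ a unit lowest weight vector. Let $\mathcal F$ be the Hilbert space completion of $\mathcal A$.

An element $p$ of the algebra of invariants $\mathcal I=\mathcal P^U$ acts on $\mathcal A_{\mathbf m}$ by a scalar $p(\mathbf m)$. These scalars determine $p$.

The classical bound on tensor product multiplicities gives
$$\dim\mathrm{Hom}_U(\mathcal A_{\mathbf m}\otimes M,\mathcal A_{\mathbf l})\le\dim M_{\lambda_{\mathbf l}-\lambda_{\mathbf m}}.\tag{2}$$
The $\gamma_j$ are orthogonal and long, so they are the only positive roots in their integer span. Hence for $M=V$ the left side is at most one, and is zero unless $\mathbf m\to\mathbf l$ is an edge.

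Iterating (F3) gives, for $f\in\mathcal A$ and $v\in V$,
$$v^*f=v^*\cdot f+\mu\check R(v^*\otimes f),\qquad f^*v=(v^*\cdot f)^*+\mu\check R(f^*\otimes v).\tag{3}$$
For the second formula, iteration shows that $f^*v-\mu\check R(f^*\otimes v)$ lies in $\mathcal A^*$. One identifies this element by applying its adjoint to the vector $1$.

The tensor $\sum z_\beta\otimes z_\beta^*$ is invariant, so $Q\in\mathcal I$. Naturality of the braiding with respect to this tensor gives
$$\sum_\beta z_\beta\otimes\check R(z_\beta^*\otimes f)=\sum_\beta c(f\otimes z_\beta)\otimes z_\beta^*.\tag{4}$$

The invariants in $V^*\otimes V$ are the multiples of $\sum z_\beta^*\otimes\varrho z_\beta$. Therefore
$$c\Big(\sum z_\beta\otimes z_\beta^*\Big)=\sum d_\beta\, z_\beta^*\otimes z_\beta,$$
with $d_\beta$ proportional to $q^{2(\rho,\beta)}$. Apply $\check R$ and compare coefficients of $z_{\gamma_1}\otimes z_{\gamma_1}^*$ using (1). This gives $d_{\gamma_1}=s^{-1}$, so all $d_\beta$ are positive. By (F3),
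$$\sum_\beta d_\beta z_\beta^*z_\beta=Q+\kappa',\qquad \kappa'=(1-s)\sum_\beta d_\beta>0.\tag{5}$$

## 3. The spectrum of $Q$

Let $\Delta:\mathcal A\to\mathcal A\otimes\mathcal A$ be the adjoint of multiplication, with components $\Delta_{k,l}:\mathcal A_{k+l}\to\mathcal A_k\otimes\mathcal A_l$. Write $\Delta f=\sum f_{(1)}\otimes f_{(2)}$.

**Lemma 1.** *For $v\in V$ and $f\in\mathcal A$,*
$$Q\cdot(fv)=(Q\cdot f)v+(1-s)\,\mu c(f\otimes v),\tag{6}$$
$$\Delta(vf)=\sum vf_{(1)}\otimes f_{(2)}+\sum c(v\otimes f_{(1)})\,(1\otimes f_{(2)}).\tag{7}$$
*There is a module automorphism $\Theta$ of $\mathcal A$, equal to the identity in degrees $0$ and $1$, such that $\Theta(fg)=\mu c(\Theta f\otimes\Theta g)$. It acts on $\mathcal A_{\mathbf m}$ by a real scalar $\theta(\mathbf m)$, and on every edge*
$$|\theta(\mathbf m+\mathbf e_j)/\theta(\mathbf m)|=u_j(\mathbf m).\tag{8}$$

*Proof.* For $f\in\mathcal A_n$ we have $(1-s)\Delta_{1,n-1}f=\sum z_\beta\otimes z_\beta^*\cdot f$. By (3) and (4),
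$$\Delta_{1,n}(fv)=(\Delta_{1,n-1}f)(1\otimes v)+c(f\otimes v).$$
Applying $\mu$ proves (6).

Let $T_i$ be $c_{V,V}$ acting in positions $i,i+1$ of $V^{\otimes n}$. For $\sigma\in S_n$ let $T_\sigma$ be the product along a reduced word, and put $\mathfrak S_n=\sum_\sigma T_\sigma$. Coset decomposition gives
$$\mathfrak S_{k+l}=(\mathfrak S_k\otimes\mathfrak S_l)\,\mathrm{Sh}_{k,l}.$$
Here $\mathrm{Sh}_{k,l}$ is the sum of $T_\sigma$ over the permutations that move $k$ factors to the front, preserving the order within both groups.

The recursion above says that $\Delta_{1,n-1}$ is induced by
$$\mathrm{Sh}_{1,n-1}=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1}.$$
By induction, $\langle\mu x,\mu y\rangle=\langle\mathfrak S_nx,y\rangle_{V^{\otimes n}}$. Hence $\mathcal A_n=V^{\otimes n}/\ker\mathfrak S_n$, and $\Delta_{k,l}$ is induced by $\mathrm{Sh}_{k,l}$. Sorting the terms of $\mathrm{Sh}_{k,l}$ by the group that contains the first factor proves (7).

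Let $\Theta_n=T_{\sigma_0}$, where $\sigma_0$ is the longest permutation. Since $\Theta_nT_i=T_{n-i}\Theta_n$, this invertible operator commutes with $\mathfrak S_n$ and descends to $\mathcal A_n$. The braid identity
$$\Theta_{k+l}=c_{V^{\otimes k},V^{\otimes l}}(\Theta_k\otimes\Theta_l)$$
gives the product rule.

Finally, $\Theta_n^2$ is the full twist. Iterating the double braiding formula gives $\theta(\mathbf m)^2=q^{\mathrm{Cas}(\lambda_{\mathbf m})-|\mathbf m|\mathrm{Cas}(\gamma_1)}$. Now (8) follows from
$$\mathrm{Cas}(\lambda_{\mathbf m}+\gamma_j)-\mathrm{Cas}(\lambda_{\mathbf m})-\mathrm{Cas}(\gamma_1)=2(\gamma_1,\gamma_1)\big(m_j-\tfrac a2(j-1)\big).\qquad\square$$

**Proposition 2.** *For every edge $\mathbf m\to\mathbf l=\mathbf m+\mathbf e_j$ we have $P_{\mathbf l}(V\mathcal A_{\mathbf m})\neq0$. For $f\in\mathcal A_{\mathbf m}$ and $v\in V$,*
$$P_{\mathbf l}\,\mu c(f\otimes v)=u_j(\mathbf m)P_{\mathbf l}(fv),\qquad P_{\mathbf l}\,\mu c(v\otimes f)=u_j(\mathbf m)P_{\mathbf l}(vf).\tag{9}$$
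*Moreover $D(\mathbf m)=\sum_j u_j(\mathbf m)$, so $0\le Q\le\kappa$ on $\mathcal F$. Left and right multiplication by each $z_\beta$ are bounded on $\mathcal F$.*

*Proof.* The product rule for $\Theta$ gives (9) with $\theta(\mathbf l)/\theta(\mathbf m)$ in place of $u_j(\mathbf m)$. Call an edge *active* if $P_{\mathbf l}(\mathcal A_{\mathbf m}V)\ne0$. This is then equivalent to $P_{\mathbf l}(V\mathcal A_{\mathbf m})\ne0$. On an active edge, (6) gives
$$Q(\mathbf l)-Q(\mathbf m)=(1-s)\,\theta(\mathbf l)/\theta(\mathbf m).\tag{10}$$

*Step 1: degree two.* Applying (1) to the tensor square of a lowest weight vector of $V$ gives $\theta(2)=s$. If $r\ge2$, then $\theta(1,1)=\pm t^{-1}$ by (8). The only edge into $(1,1)$ is active, since $V$ generates $\mathcal A$. Hence
$$0\le Q(1,1)=(1-s)(1+\theta(1,1)),$$
which forces $\theta(1,1)=t^{-1}$.

*Step 2: if exactly one path $\mathbf m\to\mathbf k\to\mathbf l$ of active edges joins $\mathbf m$ to $\mathbf l$, then*
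$$\theta(\mathbf l)\theta(\mathbf m)/\theta(\mathbf k)^2\in\{s,t^{-1}\}.\tag{11}$$
With $M=\mathcal A_{\mathbf m}$, apply $P_{\mathbf l}\mu$ to the identity $c_{M\otimes V,V}=(c_{M,V}\otimes1)(1\otimes c_{V,V})$. Only the intermediate component $\mathcal A_{\mathbf k}$ contributes, so
$$\frac{\theta(\mathbf l)}{\theta(\mathbf k)}P_{\mathbf l}(fg)=\frac{\theta(\mathbf k)}{\theta(\mathbf m)}P_{\mathbf l}(f\,\Theta g)\qquad(f\in\mathcal A_{\mathbf m},\ g\in\mathcal A_2).$$
The left side is not identically zero. Thus the number in (11) is an eigenvalue of $\Theta$ on $\mathcal A_2$, and Step 1 applies.

*Step 3: all edges are active.* We induct on $|\mathbf l|$. Some edge $\mathbf l-\mathbf e_k\to\mathbf l$ is active, because $V$ generates $\mathcal A$. Suppose another edge $\mathbf l-\mathbf e_j\to\mathbf l$ is not.

Then $\mathbf m=\mathbf l-\mathbf e_j-\mathbf e_k$ is a partition, and exactly one active path joins it to $\mathbf l$. By (8) and (11), $u_k(\mathbf m)/u_j(\mathbf m)\in\{s,t^{-1}\}$. But $m_j\neq m_k$, since both $\mathbf m+\mathbf e_j$ and $\mathbf m+\mathbf e_k$ are partitions. So this ratio is at most $st$ or at least $(st)^{-1}$, a contradiction.

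*Step 4: $\theta(\mathbf l)>0$.* Again we induct, with $|\mathbf l|\ge2$. If $\mathbf l$ has only one predecessor, use (11). Otherwise take two predecessors $\mathbf l-\mathbf e_j$ and $\mathbf l-\mathbf e_k$, and put $\mathbf m=\mathbf l-\mathbf e_j-\mathbf e_k$. Let $\epsilon$ be the sign of $\theta(\mathbf l)$. Summing (10) along the two paths gives
$$u_j(\mathbf m)+\epsilon u_k(\mathbf m)=u_k(\mathbf m)+\epsilon u_j(\mathbf m),$$
so $\epsilon=1$.

This proves (9). Summing (10) gives $Q(\mathbf m)=\sum_jt^{1-j}(1-s^{m_j})$, so left multiplications are bounded.

Let $R_\beta$ be right multiplication by $z_\beta$, and put $Q'=\sum R_\beta R_\beta^*$. On $\mathcal A_n$ we have $Q'=(1-s)\mu\Delta_{n-1,1}$, a module map. By (7),
$$Q'(vf)=vQ'f+(1-s)\mu c(v\otimes f).$$
So the eigenvalues of $Q'$ also satisfy (10), and $Q'=Q$ is bounded. $\square$

## 4. Invariants and covariants

The subspaces $\mathcal P_{\le n}=\mathcal A\,(\mathcal A_{\le n})^*$ form an algebra filtration of $\mathcal P$. They induce filtrations of $\mathcal I$ and of the space of covariants $\mathcal C=\mathrm{Hom}_U(V,\mathcal P)$.

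By (F1), $\dim\mathcal I_{\le n}$ is the number of $\mathbf m\in\Lambda$ with $|\mathbf m|\le n$. There is an edge $\mathbf m\to\mathbf m+\mathbf e_{k+1}$ exactly when $\mathbf m-(1^k)\in\Lambda$. So (2) gives
$$\dim\mathcal C_{\le n}\le\sum_{k=0}^{r-1}\dim\mathcal I_{\le n-k}.\tag{12}$$
Call $\mathbf m$ *strict* if $m_1>\dots>m_r$.

**Lemma 3.** *Let $p\in\mathcal I$ and $F\in\mathbb C[u_1,\dots,u_r]$. If $p(\mathbf m)=F(u(\mathbf m))$ for all strict $\mathbf m$, then this holds for all $\mathbf m$.*

*Proof.* Put $\mathbf n=(r,r-1,\dots,1)$ and $\psi=\psi_{\mathbf n}$.

Right multiplication by $\psi$ is injective on $\mathcal P$. To see this, let $x=\sum f_ig_i^*$ have filtration degree $n$, where $(g_i)$ is a basis of weight vectors. By (F3) and (1),
$$x\psi\equiv\sum_{\deg g_i=n}q^{(\mathrm{wt}\,g_i,\nu_{\mathbf n})}f_i\psi g_i^*\pmod{\mathcal P_{\le n-1}}.$$
This is nonzero because $\mathcal A$ has no zero divisors.

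Let $p\in\mathcal I_{\le n}$ and $k=\dim\mathcal A_{\le n}$. The $k+1$ elements $\psi^{k-i}p\psi^i$ of $\mathcal P_{\le n}$ have weight $\nu_{k\mathbf n}$ and are annihilated by the lowering operators of $U$. By (2), the space of such elements has dimension at most $k$. So they are linearly dependent. Cancelling a power of $\psi$ on the right, we obtain
$$\sum_{i=0}^{l}\alpha_i\,\psi^{l-i}p\,\psi^i=0,\qquad\alpha_0\ne0.$$
Apply this to $\psi_{\mathbf m}$. Since $\psi^i\psi_{\mathbf m}$ is a nonzero multiple of $\psi_{\mathbf m+i\mathbf n}$, we get $\sum_i\alpha_i\,p(\mathbf m+i\mathbf n)=0$ for every $\mathbf m\in\Lambda$.

Thus the sequence $i\mapsto p(\mathbf m+i\mathbf n)$ is annihilated by a polynomial in the shift with nonzero constant term. The same is true of $i\mapsto F(u(\mathbf m+i\mathbf n))$, a combination of geometric sequences with nonzero ratios. It is therefore true of their difference. The difference vanishes for $i\ge1$, hence also for $i=0$. $\square$

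Define $\zeta_k\in\mathcal C_{\le k}$ by $\zeta_0(v)=v$ and $\zeta_{k+1}(v)=(1-s)^{-1}[\zeta_k(v),D]$. By Proposition 2,
$$P_{\mathbf m+\mathbf e_j}\,\zeta_k(v)\,P_{\mathbf m}=u_j(\mathbf m)^k\,P_{\mathbf m+\mathbf e_j}\,v\,P_{\mathbf m}.\tag{13}$$

**Proposition 4.**

1. *$\mathcal C$ is a free right $\mathcal I$-module with basis $\zeta_0,\dots,\zeta_{r-1}$.*
2. *The functions $\mathbf m\mapsto p(\mathbf m)$, for $p\in\mathcal I_{\le n}$, are exactly the symmetric polynomials of degree at most $n$ in $u(\mathbf m)$.*

*Proof.* Suppose $\sum_{k<r}\zeta_kp_k=0$ with $p_k\in\mathcal I$. A strict $\mathbf m$ has $r$ outgoing edges, all active. So (13) gives $\sum_ku_j(\mathbf m)^kp_k(\mathbf m)=0$ for every $j$. The $u_j(\mathbf m)$ are distinct, hence $p_k(\mathbf m)=0$. By Lemma 3, $p_k=0$. Together with (12), this proves
$$\mathcal C_{\le n}=\bigoplus_{k<r}\zeta_k\,\mathcal I_{\le n-k}.$$

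In particular, $\zeta_r=\sum_{k=1}^r(-1)^{k-1}\zeta_{r-k}\,p_k$ for some $p_k\in\mathcal I_{\le k}$. For strict $\mathbf m$, (13) shows that $p_k(\mathbf m)$ is the $k$th elementary symmetric polynomial in $u(\mathbf m)$. By Lemma 3 this holds for all $\mathbf m$. Thus $\mathcal I_{\le n}$ contains all symmetric polynomials of degree at most $n$. The two spaces have the same dimension, so they are equal. $\square$

From now on we identify $\mathcal I$ with the algebra of symmetric polynomials, and write $p(u)$ for any $u\in\mathbb C^r$.

Let $\varphi_j(\mathbf m)$ be the scalar by which the module map $\sum_\beta z_\beta P_{\mathbf m-\mathbf e_j}z_\beta^*$ acts on $\mathcal A_{\mathbf m}$. Set $\varphi_j(\mathbf m)=0$ if $\mathbf m-\mathbf e_j\notin\Lambda$.

**Lemma 5.** *With $u=u(\mathbf m)$,*
$$\varphi_j(\mathbf m)=(t^{1-r}-u_j)\prod_{k\ne j}\frac{u_j-tu_k}{u_j-u_k}.$$
*In particular, $\varphi_j(\mathbf m)\to t^{1-j}$ as $\mathbf m\to\infty$.*

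*Proof.* The invariant $s^k\sum_\beta\zeta_k(z_\beta)z_\beta^*\in\mathcal I_{\le k+1}$ has eigenvalue $\sum_i\varphi_iu_i^k$. So this sum is a symmetric polynomial of degree at most $k+1$. Expand the right side of
$$\varphi_j\prod_{k\ne j}(u_j-u_k)=\sum_i\varphi_i\prod_{k\ne j}(u_i-u_k)$$
in these sums. The result is a polynomial $L_j(u)$ of degree at most $r$. Permuting the variables permutes the $L_j$ accordingly.

Since $\varphi_r=0$ when $m_r=0$, Zariski density shows that $L_r$ vanishes on the hyperplane $u_r=t^{1-r}$. If $r\ge2$, then $\varphi_1=0$ when $m_1=m_2$, so $L_1$ vanishes on $u_1=tu_2$. By symmetry and the degree bound,
$$L_j=C\,(t^{1-r}-u_j)\prod_{k\ne j}(u_j-tu_k),$$
with $C$ independent of $j$. As $\mathbf m\to\infty$, this gives $\varphi_j\to Ct^{1-j}$. Also $\sum_j\varphi_j=Q(\mathbf m)\to\kappa$. Hence $C=1$. $\square$

## 5. The boundary state and the dilation

Let $\mathbb E:\mathcal P\to\mathcal I$ be the equivariant projection. The state
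$$x\mapsto\mathrm{Tr}(\varrho^{-1}P_{\mathbf m}xP_{\mathbf m})\big/\mathrm{Tr}(\varrho^{-1}P_{\mathbf m})$$
of $B$ is invariant on $\mathcal P$, so there it equals $\mathbb E(x)(\mathbf m)$. It follows that $\mathbb E$ is contractive for the Fock norm, and that
$$h(x)=\mathbb E(x)\big|_{u=0}=\lim_{m_r\to\infty}\mathbb E(x)(\mathbf m)$$
extends to a state of $B$. Let $\pi_h$ be its GNS representation.

Let $J_0\subset\mathcal P$ be the ideal generated by the invariants that vanish at $u=0$. It is a $*$-ideal and a submodule, and it contains $D$.

Each $y\in\mathcal P$ shifts the index $\mathbf m$ by a bounded amount. So if $p\in\mathcal I$ vanishes at $u=0$, then $\|pyP_{\mathbf m}\|\to0$ as $m_r\to\infty$. Hence $h(J_0)=0$. Therefore $\pi_h(J_0)=0$ and $J\subset\ker\pi_h$.

Put $\tau=\kappa/(\kappa+\kappa')\in(0,1)$.

**Lemma 6.** *For $v\in V$ and $x\in\mathcal P$, we have $h(vx)=\tau\,h(\mu c(v\otimes x))$.*

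*Proof.* Both sides are invariant functionals on $V\otimes\mathcal P$. So we may assume that $x$ lies in the $V^*$-isotypic component. This component is spanned by the elements $\zeta(w)^*$ with $\zeta\in\mathcal C$ and $w\in V$.

By Proposition 4(1), these elements lie in $V^*+J_0$. Both sides vanish for $x\in J_0$, so we may assume $x\in V^*$.

An invariant functional on $V\otimes V^*$ is determined by its value on $\sum z_\beta\otimes z_\beta^*$. By (5), the two values are $\kappa$ and $\tau(\kappa+\kappa')$, which are equal. $\square$

Let $Z$ be the operator on $\mathcal A$ that acts on $\mathcal A_{\mathbf m}$ by
$$Z(\mathbf m)=\prod_{j=1}^r\prod_{i=0}^{m_j-1}(1-\tau s^it^{1-j}).$$
By (9),
$$Z(vf)=v\,Zf-\tau\,\mu c(v\otimes Zf).\tag{14}$$

**Lemma 7.** *All $Z(\mathbf m)$ are positive, and $h(f^*g)=\langle Z^{-1}g,f\rangle$ for $f,g\in\mathcal A$.*

*Proof.* By Schur's lemma, the $\mathcal A_{\mathbf m}$ are mutually orthogonal for $h$. On $\mathcal A_{\mathbf m}$ we have $h(f^*g)=H(\mathbf m)\langle g,f\rangle$, with $H(\mathbf m)\ge0$ and $H(\mathbf 0)=1$.

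Take an edge $\mathbf m\to\mathbf l=\mathbf m+\mathbf e_j$, and let $f\in\mathcal A_{\mathbf l}$, $g\in\mathcal A_{\mathbf m}$, $v\in V$. By (3),
$$h(f^*vg)=h\big((v^*\cdot f)^*g\big)+h\big(\mu\check R(f^*\otimes v)\,g\big).$$
Apply Lemma 6 to the last term. The factor from $V$ is braided past the antiholomorphic factor and then past $g$. The first of these braidings cancels $\check R$. So the last term equals $\tau\,h(f^*\mu c(v\otimes g))$. Using (9), we obtain
$$H(\mathbf l)\langle vg,f\rangle=H(\mathbf m)\langle vg,f\rangle+\tau u_j(\mathbf m)H(\mathbf l)\langle vg,f\rangle.$$
By Proposition 2 we can choose $\langle vg,f\rangle\ne0$. Hence $H(\mathbf l)(1-\tau u_j(\mathbf m))=H(\mathbf m)$. By induction, $H(\mathbf m)Z(\mathbf m)=1$ for all $\mathbf m$. $\square$

Let $H^2$ be the closure of $\mathcal A$ in the GNS space of $h$. It is invariant under $\pi_h(\mathcal A)$.

**Proposition 8.** *The map $W=(Z\otimes\tau^{\deg/2})\Delta$ extends to an isometry $\mathcal F\to H^2\otimes\mathcal F$, and*
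$$\pi_F(x)=W^*(\pi_h(x)\otimes1)W\qquad(x\in\mathcal A).$$

*Proof.* Put $X=\mu(Z\otimes\tau^{\deg})\Delta$. By (7), (14) and naturality of $c$,
$$\begin{aligned}
X(vf)&=\sum\big(v\,Zf_{(1)}-\tau\,\mu c(v\otimes Zf_{(1)})\big)\,\tau^{\deg}f_{(2)}+\tau\sum\mu c(v\otimes Zf_{(1)})\,\tau^{\deg}f_{(2)}\\
&=v\,X(f).
\end{aligned}$$
Since $X(1)=1$, the map $X$ is the identity.

By Lemma 7, for $f,g,g'\in\mathcal A$,
$$\langle Wf,g\otimes g'\rangle_{H^2\otimes\mathcal F}=\langle f,\;g\,\tau^{\deg/2}g'\rangle.$$
Therefore $\|Wf\|^2=\langle f,Xf\rangle=\|f\|^2$, and $W^*(g\otimes g')=g\,\tau^{\deg/2}g'$. The last formula gives $W^*(\pi_h(x)\otimes1)=\pi_F(x)W^*$ on $H^2\otimes\mathcal F$ for $x\in\mathcal A$. Multiply on the right by $W$. $\square$

**Proof of Theorem A.** By Proposition 8, $\pi_h$ is completely isometric on $A$. So $\ker\pi_h$ is a boundary ideal, and so is $J\subset\ker\pi_h$.

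Suppose $\pi(D)=0$, and let $\phi$ be a unital completely positive extension of $\pi|_A$ to $B$. Since $Q\le\kappa$, the Schwarz inequality gives
$$\kappa\ge\phi(Q)\ge\sum_\beta\phi(z_\beta)\phi(z_\beta)^*=\pi(Q)=\kappa.$$
Thus $\phi(z_\beta z_\beta^*)=\phi(z_\beta)\phi(z_\beta)^*$ for each $\beta$. By (5),
$$\sum_\beta d_\beta\big(\phi(z_\beta^*z_\beta)-\phi(z_\beta)^*\phi(z_\beta)\big)=\phi(Q)-\pi(Q)=0.$$
Each summand is positive, so each vanishes. All $z_\beta$ therefore lie in the multiplicative domain of $\phi$, and $\phi=\pi$.

A representation $\pi$ with the unique extension property annihilates every boundary ideal $I$. Indeed, by Arveson's extension theorem $\pi|_A$ has a unital completely positive extension that factors through $B/I$, and this extension must be $\pi$.

Applying this to a faithful representation of $B/J$ shows that every boundary ideal lies in $J$. Applying it with $I=J$ shows that the unique extension property implies $\pi(D)=0$. $\square$

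The proof also shows that
$$J=\ker\pi_h.\tag{15}$$

## 6. Proof of Theorem B

For a representation $\pi$ of $\mathcal P$, put
$$\Sigma_\pi=\{u\in\mathbb C^r:\ |p(u)|\le\|\pi(p)\|\text{ for all }p\in\mathcal I\}.$$
This set is compact and symmetric. Its quotient by $S_r$ is the Gelfand spectrum of the commutative $C^*$-algebra $\overline{\pi(\mathcal I)}$. Write $\Sigma_F=\Sigma_{\pi_F}$; it contains every $u(\mathbf m)$. We first prove that $\Sigma_\pi\subset\Sigma_F$.

*Step 1: a residue formula.* Define maps $\Phi,\Psi:\mathcal I\to\mathcal I$ by
$$\Phi(p)=\sum z_\beta pz_\beta^*,\qquad\Psi(p)=\sum d_\beta z_\beta^*pz_\beta.$$
Write $p$ as a polynomial in the power sums $\sum_ju_j^k$, $1\le k\le r$. Let $\tilde p(x;u)$ be the result of adding $(s^{-k}-1)x^k$ to the $k$th power sum, for each $k$.

The map $p\mapsto\tilde p$ is an algebra homomorphism, and $\tilde p(0;u)=p(u)$. Also $\tilde p(u_j;u)$ is the value of $p$ at the point obtained by replacing $u_j$ with $u_j/s$. Put
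$$G_u(x)=\frac{t^{1-r}-x}{(1-t)\,x}\prod_{k=1}^r\frac{x-tu_k}{x-u_k}.$$
For $u=u(\mathbf m)$, the residue of $G_u$ at $u_j$ is $\varphi_j(\mathbf m)$ by Lemma 5. The residue at $0$ is $t/(1-t)$. Integrating over a large circle therefore gives
$$\Phi(p)(u)+\frac{t}{1-t}\,p(u)=\frac1{2\pi i}\oint G_u(x)\,\tilde p(x;u)\,dx.\tag{16}$$
Expansion at $x=\infty$ shows that the right side is a polynomial in $u$. Hence (16) holds for all $u\in\mathbb C^r$.

*Step 2: moves.* Suppose $u\in\Sigma_\pi$ and $G_u$ has a pole at some $\xi\ne0$. Let $u'$ be obtained from $u$ by replacing one coordinate equal to $\xi$ with $\xi/s$. We claim that $u'\in\Sigma_\pi$, and that $u'\in\Sigma_F$ implies $u\in\Sigma_F$.

Choose a polynomial $g$ with $g(0)=0$ such that the only finite pole of $gG_u$ is a simple pole at $\xi$ with residue $1$. The invariant
$$p_0=g\big((D-D(u))/(s^{-1}-1)\big)$$
satisfies $\tilde p_0(x;u)=g(x)$. By (16), $\Phi(p'p_0)(u)=p'(u')$ for all $p'\in\mathcal I$.

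For $p,p'\in\mathcal I$ we have $p\,\Phi(p'p_0)=\sum_\beta(pz_\beta p')\,p_0z_\beta^*$. Since all $d_\beta$ are positive,
$$|p(u)p'(u')|^2\le\|\pi(p\,\Phi(p'p_0))\|^2\le C\,\big\|\pi\big(p'^*\,\Psi(p^*p)\,p'\big)\big\|,\tag{17}$$
with $C$ independent of $p$ and $p'$.

Taking $p=1$ gives $|p'(u')|\le C'\|\pi(p')\|$. Replacing $p'$ by its powers removes the constant. Thus $u'\in\Sigma_\pi$.

Next, $\pi(\mathcal I)$ is dense in $C(\Sigma_\pi/S_r)$. Let $p'$ approximate functions of norm one that equal $1$ at $u'$ and have supports shrinking to that point. Then (17) gives
$$|p(u)|^2\le C\,\Psi(p^*p)(u').$$
If $u'\in\Sigma_F$, the right side is at most $C''\|\pi_F(p)\|^2$. Taking powers of $p$ gives $u\in\Sigma_F$, which proves the claim.

*Step 3: termination.* Each move multiplies a nonzero coordinate by $s^{-1}$, and $\Sigma_\pi$ is bounded. So from any point of $\Sigma_\pi$, finitely many moves lead to a point $u$ for which $G_u$ has no nonzero pole.

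For such a point, let $n(\xi)$ be the number of coordinates equal to $\xi$. Then
$$n(\xi)\le n(\xi/t)+\delta_{\xi,\,t^{1-r}}\qquad(\xi\ne0).$$
Iterating this inequality shows that the nonzero coordinates of $u$ are $t^{1-r},t^{2-r},\dots,t^{l-r}$, each occurring once, for some $0\le l\le r$.

Up to order, $u$ is therefore the limit of $u(N^{r-l},0^l)$ as $N\to\infty$, where $(N^{r-l},0^l)$ is the partition with $r-l$ parts equal to $N$. Hence $u\in\Sigma_F$. Going back along the moves, Step 2 gives $\Sigma_\pi\subset\Sigma_F$. That is, $\|\pi(p)\|\le\|\pi_F(p)\|$ for all $p\in\mathcal I$.

*Step 4: from $\mathcal I$ to $\mathcal P$.* Let $\tilde\pi=(\pi\otimes\mathrm{id})\delta$, with values in $B(H_\pi)\otimes_{\min}C(K_q)$. Since the counit is bounded, $\|\pi(x)\|\le\|\tilde\pi(x)\|$.

The slice map $\mathrm{id}\otimes h_K$ is faithful, and $(\mathrm{id}\otimes h_K)\tilde\pi=\pi\circ\mathbb E$. For a faithful unital positive map $\phi$ and $y\ge0$, functional calculus gives $\|y\|=\lim_n\|\phi(y^n)\|^{1/n}$. Therefore
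$$\|\tilde\pi(x)\|^2=\lim_n\big\|\pi\big(\mathbb E((x^*x)^n)\big)\big\|^{1/n}\le\limsup_n\big\|\pi_F\big(\mathbb E((x^*x)^n)\big)\big\|^{1/n}\le\|\pi_F(x)\|^2.\qquad\square$$

## 7. Proof of Theorem C

Boundary characters for square and symmetric matrices appear in [Be1, BGT]. We construct one in general from lowest weight vectors.

Each $\nu_{(1^j)}$ is antidominant. So for each positive root $\alpha$ of $\mathfrak k$:

$(*)$ $\quad(\alpha,\nu_{\mathbf m})$ either vanishes for all $\mathbf m$ or tends to $-\infty$ as $\mathbf m\to\infty$.

*Step 1: creation operators.* Put $\mathbf l=\mathbf m+\mathbf e_j$. The vector $P_{\mathbf l}(z_\beta\psi_{\mathbf m})$ has weight $\nu_{\mathbf l}+\beta-\eta_j$. For $\beta=\eta_j$ it therefore equals $b_j(\mathbf m)\psi_{\mathbf l}$ for a scalar $b_j(\mathbf m)$.

Suppose $\beta\ne\eta_j$ and this vector is nonzero for some $\mathbf m$. Then $\beta-\eta_j$ is a sum of simple roots of $\mathfrak k$. At least one of them is not orthogonal to $\nu_{\mathbf l}$, since otherwise the corresponding raising operators would all annihilate $\psi_{\mathbf l}$. By $(*)$, $(\beta-\eta_j,\nu_{\mathbf m})\to-\infty$.

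By (1) and (9),
$$P_{\mathbf l}(z_\beta\psi_{\mathbf m})=t^{1-j}q^{-(\beta-\eta_j,\nu_{\mathbf m})}P_{\mathbf l}(\psi_{\mathbf m}z_\beta).$$
Right multiplication is bounded, so this tends to zero. Thus, as $\mathbf m\to\infty$,
$$z_{\eta_j}\psi_{\mathbf m}=b_j(\mathbf m)\psi_{\mathbf m+\mathbf e_j}+o(1),\qquad z_\beta\psi_{\mathbf m}=o(1)\quad(\beta\notin\{\eta_1,\dots,\eta_r\}).$$

*Step 2: the size of $b_j$.* The operator $\sum_\beta q^{2(\rho,\beta)}z_\beta^*P_{\mathbf l}z_\beta$ is a module map, hence a scalar on $\mathcal A_{\mathbf m}$. Cyclicity of the trace gives
$$\varphi_j(\mathbf l)\,\mathrm{Tr}(\varrho P_{\mathbf l})=\mathrm{Tr}(\varrho P_{\mathbf m})\sum_\beta q^{2(\rho,\beta)}\|P_{\mathbf l}(z_\beta\psi_{\mathbf m})\|^2.$$
Weyl's character formula gives
$$\mathrm{Tr}(\varrho P_{\mathbf m})=q^{2(\rho,\nu_{\mathbf m})}\prod_{\alpha}\frac{1-q^{2(\rho-\nu_{\mathbf m},\alpha)}}{1-q^{2(\rho,\alpha)}},$$
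where $\alpha$ runs over the positive roots of $\mathfrak k$. By $(*)$, $\mathrm{Tr}(\varrho P_{\mathbf l})/\mathrm{Tr}(\varrho P_{\mathbf m})\to q^{2(\rho,\eta_j)}$. Step 1 and Lemma 5 now give $|b_j(\mathbf m)|^2\to t^{1-j}$.

*Step 3: annihilation operators.* We have
$$\langle z_{\eta_j}^*\cdot\psi_{\mathbf m},\psi_{\mathbf m-\mathbf e_j}\rangle=\overline{b_j(\mathbf m-\mathbf e_j)},\qquad\sum_\beta\|z_\beta^*\cdot\psi_{\mathbf m}\|^2\le\kappa=\sum_jt^{1-j}.$$
By Step 2, these $r$ components exhaust the bound in the limit. Hence
$$z_{\eta_j}^*\cdot\psi_{\mathbf m}=\overline{b_j(\mathbf m-\mathbf e_j)}\,\psi_{\mathbf m-\mathbf e_j}+o(1),$$
and $z_\beta^*\cdot\psi_{\mathbf m}=o(1)$ for all other $\beta$.

*Step 4: the character.* Fix a sequence $\mathbf m^{(i)}\to\infty$ and form an ultrapower of $\pi_F$ along a free ultrafilter. The vectors $(\psi_{\mathbf m^{(i)}+\mathbf n})_i$, for $\mathbf n\in\mathbb Z^r$, are orthonormal. By Steps 1–3 their closed span is reducing.

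On this subspace $z_{\eta_j}=t^{(1-j)/2}Y_j$ with $Y_j$ unitary, and the other $z_\beta$ vanish. Each invariant acts by its value at $u=0$.

For $j\ne k$, (F3) and (1) express $z_{\eta_j}^*z_{\eta_k}-z_{\eta_k}z_{\eta_j}^*$ as a combination of terms $z_\beta z_{\beta'}^*$ with $\beta\ne\eta_k$ and $\beta-\beta'=\eta_k-\eta_j$. The $\eta_i$ are linearly independent, so $\beta$ and $\beta'$ cannot both be among them. These terms vanish on our subspace, and so the $Y_j$ commute.

Take a character of $C^*(Y_1,\dots,Y_r)$. The maximal torus acts on $\mathcal P$ by $*$-automorphisms that fix $\mathcal I$ and rotate the $z_{\eta_j}$ independently. Adjusting phases, we obtain the required character $\chi$, and $\chi\circ\mathbb E=h$.

*Step 5: the embedding.* By Theorem B, $\iota$ extends to $B$. We have $h_K\circ\iota=\chi\circ\mathbb E=h$. Since $h_K$ is faithful, $\ker\iota=\ker\pi_h$, which equals $J$ by (15). The image is a coideal because $\iota$ intertwines $\delta$ with the coproduct of $C(K_q)$.

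*Step 6: tube type.* Here $\mathcal A_{(1^r)}$ is one-dimensional, spanned by the quantum determinant $\det$. Its weight is orthogonal to the roots of $\mathfrak k$. So it has inner product $(\gamma_1,\gamma_1)$ with every weight of $V$, and (1) gives $\mu c(\det\otimes v)=s\,v\det$.

The only edge out of $(1^r)$ has $j=1$. So (9) gives $\mu c(\det\otimes v)=s\det v$. Hence $\det$ is central in $\mathcal A$.

By Theorem A, $\mathcal A$ embeds in $B/J$. By (15), the invariants $\det^*\det$ and $\det\det^*$ become scalars there. Thus $\det$ becomes a nonzero multiple of a unitary, and it commutes with $V^*$ as well as $V$.

By (3) and (1), $v^*\det=v^*\cdot\det+s\det v^*$. In $B/J$ this becomes Cramer's rule:
$$v^*=(1-s)^{-1}(v^*\cdot\det)\,{\det}^{-1}\qquad(v\in V).$$
So the image of $\mathcal P$ is $\mathcal A[\det^{-1}]$. $\square$

## References

[A1] W. Arveson, *Subalgebras of $C^*$-algebras*, Acta Math. 123 (1969).

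[A2] W. Arveson, *The noncommutative Choquet boundary II: hyperrigidity*, Israel J. Math. 184 (2011).

[Ba] T. Banica, *Representations of compact quantum groups and subfactors*, J. Reine Angew. Math. 509 (1999).

[Be1] O. Bershtein, *Regular functions on the Shilov boundary*, arXiv:math/0411118.

[Be2] O. Bershtein, *On $*$-representations of polynomial algebras in quantum matrix spaces of rank 2*, arXiv:1211.4605.

[BGT] O. Bershtein, O. Giselsson, L. Turowska, *Maximum modulus principle for "holomorphic functions" on the quantum matrix ball*, J. Funct. Anal. 276 (2019), 1479–1509.

[BS] M. Bożejko, R. Speicher, *Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces*, Math. Ann. 300 (1994).

[FK] J. Faraut, A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990).

[G] O. Giselsson, *The universal $C^*$-algebra of the quantum matrix ball and its irreducible $*$-representations*, arXiv:1801.10608.

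[JT] J. Johansson, L. Turowska, *The Shilov boundary for a $q$-analog of the holomorphic functions on the unit ball of $2\times2$ symmetric matrices*, Oper. Matrices 12 (2018), 39–53.

[Kn] F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, arXiv:q-alg/9603028.

[KS] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.

[LSS] G. Letzter, S. Sahi, H. Salmasian, *The Capelli eigenvalue problem for quantum groups*, arXiv:2211.03838.

[NT] S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Soc. Math. France, 2013.

[PS] D. Proskurin, Yu. Samoilenko, *Stability of the $C^*$-algebra associated with twisted CCR*, Algebr. Represent. Theory 5 (2002).

[PT] D. Proskurin, L. Turowska, *Shilov boundary for "holomorphic functions" on a quantum matrix ball*, arXiv:1410.2394.

[SV1] S. Sinel'shchikov, L. Vaksman, *On $q$-analogues of bounded symmetric domains and Dolbeault complexes*, Math. Phys. Anal. Geom. 1 (1998), 75–100.

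[SV2] S. Sinel'shchikov, L. Vaksman, *Quantum groups and bounded symmetric domains*, arXiv:math/0410530.

[V1] L. Vaksman, *Maximum principle for "holomorphic functions" in the quantum ball*, Mat. Fiz. Anal. Geom. 10 (2003).

[V2] L. Vaksman, *Quantum Bounded Symmetric Domains*, Amer. Math. Soc., 2010. Section numbers refer to arXiv:0803.3769.

[V3] L. Vaksman, with O. Bershtein, Ye. Kolisnyk and S. Sinel'shchikov, *A quantum canonical embedding*, arXiv:0810.3629.

[V4] L. Vaksman, *Quantum matrix ball: the Cauchy–Szegő kernel and the Shilov boundary*, arXiv:math/0101179.
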